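\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exact critical line mass of a magnetized filament]{Exact critical line mass for an isothermal filament with a frozen-in magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-gravitating isothermal filament threaded by a lateral, frozen-in magnetic field is considered. Its critical line mass has so far been estimated from numerical equilibria and thin-sheet models. We find the exact energy threshold for an arbitrary distribution of mass among the field lines. The free energy is bounded from below if and only if, in every tube of field lines, the line mass $\lambda$ and the flux $\Psi$ satisfy $G\lambda^2\le 2c_s^2\lambda+\Psi^2/(4\pi^2)$. Strictly below the threshold, a ground state exists and mass cannot concentrate. Above it, a flux tube can be collapsed with unbounded release of energy. The main tool is a sharp logarithmic Hardy--Littlewood--Sobolev inequality containing the magnetic energy. For a uniform parent cylinder, we obtain an explicit formula in place of Tomisaka's empirical one.
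\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the planar magnetohydrodynamic system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\qquad A_t+u\cdot\nabla A=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla p(\rho)=\rho\nabla c-\Delta A\,\nabla A,\\
&c=-\tfrac1{2\pi}\log|\cdot|*\rho,
\end{aligned}
\right.\qquad x\in\R^2,\ t\ge0.
\end{equation}
It describes the cross-section of an infinitely long, perfectly conducting filament with density $\rho$, velocity $u$ and gravitational potential $-c$. The magnetic field is $B=(-\partial_2A,\partial_1A)$, so the field lines are the level curves of $A$. At infinity $B=(0,b)$ with $b>0$. The gas is isothermal and is surrounded by a tenuous medium of constant pressure. We take the sound speed $c_s$, the constant $4\pi G$ and the ambient pressure equal to $1$, and the magnetic energy density equal to $|B|^2/2$. The excess over the ambient pressure is then $p(\rho)=(\rho-1)_+$.

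The onset of star formation in interstellar filaments is usually judged by comparing their mass per unit length, or line mass, with a critical value. Without a magnetic field, Stod\'o{\l}kiewicz \cite{St} and Ostriker \cite{Os} found the value $2c_s^2/G$, which is $8\pi$ in our units. This is also the critical mass in the logarithmic Hardy--Littlewood--Sobolev (H.-L.-S.) inequality \cite{CL,Be} and in the Keller--Segel system \cite{BDP}. For an infinite magnetized sheet, Nakano and Nakamura \cite{NN} found the critical mass-to-flux ratio $1/(2\pi\sqrt G)$ by linear analysis.

Massive filaments are often observed to be perpendicular to the field, and then thermal and magnetic support act together. Tomisaka \cite{To} computed equilibria of this kind by the method of Mouschovias \cite{Mo}. For one particular distribution of mass among the field lines, he obtained the fit
\begin{equation}\label{fit}
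\lambda_{\max}\simeq0.24\,\Phi_{\rm cl}/\sqrt G+1.66\,c_s^2/G,
\end{equation}
where $2\Phi_{\rm cl}$ is the flux per unit length. He noted that the answer depends on that distribution. Hanawa and Tomisaka \cite{HT} treated flattened filaments analytically. Their approximation has the strong-field ratio of \cite{NN}, but gives half of the correct mass at zero flux. Kashiwagi and Tomisaka \cite{KT} proposed another fit, which is in current use \cite{LMK}. The rigorous constructions of magnetic stars in \cite{FLS,JSW} prescribe the form of the current, rather than the mass on each field line, and do not address this question.

Our aim is to determine the threshold exactly, for every distribution of mass and without symmetry assumptions in the cross-section. To our knowledge this has not been done for any nonzero flux.

Two objects govern the problem. The first is the \emph{loading}, the measure on $\R$ defined by
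\[
\nu(I)=\int_{\{A\in I\}}\rho\,dx.
\]
For an interval $I$, this is the mass in a tube of field lines with flux $|I|$. It is conserved, because the same flow transports $\rho\,dx$ and $A$. The second is the free energy
\[
\F(\rho,A)=\int_{\R^2}U(\rho)\,dx+\MM(A)-\WW(\rho),\qquad U(\rho)=\rho\log_+\rho-(\rho-1)_+,
\]
where
\[
\MM(A)=\frac12\int_{\R^2}|\nabla A-be_1|^2dx,\qquad
\WW(\rho)=\frac1{4\pi}\iint\log\frac1{|x-y|}\,\rho(x)\rho(y)\,dx\,dy.
\]
We also write $\HH(\rho)=\int\rho\log_+\rho\,dx$. Smooth, decaying solutions satisfy
\begin{equation}\label{energy}
\frac12\int_{\R^2}\rho|u|^2dx+\F(\rho,A)\le\mathcal E_0,
\end{equation}
where $\mathcal E_0$ is the initial value of the left side. This remains true if viscosity or friction is added.

A continuous function $A$ is \emph{monotone}, in the sense of Lebesgue, if its maximum and minimum over the closure of each bounded open set are attained on the boundary of that set. This excludes magnetic islands. It holds for $bx_1$ and is preserved by every homeomorphism of the plane. We call $(\rho,A)$ a \emph{state} if $A\in H^1_{\rm loc}(\R^2)$ is continuous and monotone, $\rho\ge0$, and
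\[
\MM(A)+\HH(\rho)+\int_{\R^2}\rho\log(2+|x|)\,dx<\infty.
\]
Let $\XX_\nu$ be the set of states with loading $\nu$. A diffeomorphism $X$ which is the identity outside a compact set acts on $\XX_\nu$ by $(\rho,A)\mapsto(X_\#\rho,A\circ X^{-1})$, where $X_\#\rho$ is the push-forward density. The disc with center $y$ and radius $r$ is $D_r(y)$, and $D_r=D_r(0)$.

We can now state the criterion.

\begin{thm}\label{thm}
Let $\rho_0\ge0$ be bounded and compactly supported, with mass $M>0$. Let $A_0=bx_1$, and let $\nu$ be the loading of $(\rho_0,A_0)$.
\begin{enumerate}
\item If $\Lambda(\nu)\le1$, then $\F\ge-C(M,b)$ on $\XX_\nu$.
\item If $\Lambda(\nu)<1$, then $\F$ attains its minimum on $\XX_\nu$. Every minimizer is a static solution of \eqref{sys} in the weak sense \eqref{weak}. Moreover, every solution of \eqref{sys} that stays in $\XX_\nu$ and obeys \eqref{energy} satisfies
\begin{equation}\label{apriori}
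\int_{\R^2}\rho|u|^2dx+\HH(\rho)+\MM(A)\le C,\qquad
\int_{D_r(y)}\rho\,dx\le\frac{C}{\log(1/r)}
\end{equation}
for all $y\in\R^2$ and $0<r<1$, with $C$ independent of time.
\item If $\Lambda(\nu)>1$, then $\inf_{\XX_\nu}\F=-\infty$. More precisely, there are $m>8\pi$, $\kappa>0$ and smooth diffeomorphisms $X_L$, $L\ge1$, equal to the identity outside a fixed disc, such that $(X_L)_\#\rho_0$ has mass $m$ in a disc of radius $e^{-L}$ and
\[
\F\big((X_L)_\#\rho_0,A_0\circ X_L^{-1}\big)\le C-\kappa L.
\]
\end{enumerate}
Here, with the supremum taken over all compact intervals,
\begin{equation}\label{Lambda}
\Lambda(\nu)=\sup_I\frac{\nu(I)}{h(|I|)},\qquad h(s)=4\pi+\sqrt{16\pi^2+4s^2}.
\end{equation}
\end{thm}

\begin{rem}
The condition $\Lambda(\nu)\le1$ says that $\nu(I)^2\le8\pi\nu(I)+4|I|^2$ for all $I$. In Gaussian units, a tube with line mass $\lambda$ and flux $\Psi$ per unit length has $\nu(I)=4\pi G\lambda/c_s^2$ and $|I|=\sqrt G\,\Psi/c_s^2$. The condition becomes
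\[
\lambda\le\frac{c_s^2}{G}+\sqrt{\frac{c_s^4}{G^2}+\frac{\Psi^2}{4\pi^2G}}\qquad\text{for every flux tube}.
\]
The values of \cite{St,Os} and \cite{NN} are its two limiting cases. Neither the ambient pressure nor the ambient field strength appears.
\end{rem}

\begin{rem}
For $\nu=M\nu_1$, where $\nu_1$ is a fixed probability measure, the critical line mass is
\begin{equation}\label{Mc}
M_c=\inf_I\frac{h(|I|)}{\nu_1(I)}.
\end{equation}
Ground states exist for $M<M_c$ and do not exist for $M>M_c$. If $\nu_1$ is supported in an interval of length $\Phi$, then $8\pi\le M_c\le h(\Phi)$. The uniform loading attains the upper bound, since $h(s)/s$ decreases. Sharply peaked loadings approach the lower bound. Hence the total mass and the total flux do not by themselves decide whether a filament is supported.
\end{rem}

\begin{rem}
The threshold is that of the energy. We do not exclude non-minimizing equilibria above $M_c$, nor do we prove that supercritical solutions of \eqref{sys} collapse in finite time. The bounds \eqref{apriori} are a priori estimates. Perturbations that vary along the axis of the filament, and the regularity of ground states, are not considered.
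\end{rem}

\begin{rem}
The function $U$ is the convex envelope of $(\rho\log\rho-\rho+1)\mathbf 1_{\{\rho>0\}}$, the energy density of a gas with a sharp boundary. The two integrals differ by a quantity between $0$ and $|\{\rho>0\}|$. Parts (1) and (3) therefore hold for either one.
\end{rem}

\begin{exam}\label{exam}
The parent cloud in \cite{To} is a uniform cylinder in a uniform field. If $\Phi$ is its total flux, then
\begin{equation}\label{cyl}
M_c=\min_{0<s\le1}\frac{\pi\big(2\pi+\sqrt{4\pi^2+s^2\Phi^2}\big)}{\arcsin s+s\sqrt{1-s^2}}.
\end{equation}
As $\Phi\to\infty$,
\begin{equation}\label{asym}
M_c=\frac\pi2\Phi+\frac{3\pi^2}2\Big(\frac\Phi{6\pi}\Big)^{1/3}+O(\Phi^{-1/3}).
\end{equation}
The leading term is $\Phi_{\rm cl}/(4\sqrt G)$ in physical units, to be compared with the coefficient $0.24$ in \eqref{fit}. The next term is not a constant: it grows like the cube root of the flux. The calculation and a comparison with numerical equilibria are in the Appendix.
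\end{exam}

Parts (1) and (2) of Theorem \ref{thm} follow from the next inequality.

\begin{prop}[Magnetic logarithmic H.-L.-S. inequality]\label{prop}
Let $b\ge0$, and let $(\rho,A)$ be a state with $\int\rho\,dx\le M$ such that
\begin{equation}\label{constraint}
\int_{\{A\in I\}}\rho\,dx\le h(|I|)\qquad\text{for every compact interval }I.
\end{equation}
Then
\begin{equation}\label{HLS}
\WW(\rho)\le\HH(\rho)+\MM(A)+C(M,b).
\end{equation}
\end{prop}

For $b=0$ and constant $A$, condition \eqref{constraint} reads $\int\rho\,dx\le8\pi$, the classical range of \cite{CL,Be}. Conditions on every part of the mass also occur for Liouville systems \cite{CSW,SW}. There the parts are finitely many species, and there is no transported field.

The proof works on the level curves of the potential, as in the classical isoperimetric treatment of the Liouville equation \cite{Ba}. Suppose that such a curve encloses a mass $m>8\pi$. The isoperimetric inequality lets the pressure support $8\pi$ of it. The enclosed field lines must enter and leave through the curve, and their energy supports the remaining $m-8\pi$. When equality holds in \eqref{constraint}, this balance leaves no room to control the entropy. We recover that control by using almost none of the magnetic energy near the two outermost field lines of each curve. A counting argument, of the kind behind Little's formula for queues \cite{Li}, shows that most of the mass lies near these lines when the constraint is nearly saturated.

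Section 2 proves Proposition \ref{prop} and parts (1) and (2) of the theorem. Section 3 constructs the collapsing deformations of part (3).

\section{Lower bound of the free energy and existence of ground states}

The function $h$ is increasing, with $h\ge8\pi$ and $h'\le2$. Its inverse on $[8\pi,\infty)$ is
\[
\varphi(m)=\tfrac12\sqrt{m(m-8\pi)}\le m/2.
\]
We also use two elementary estimates, valid when $\int\rho\,dx\le M$:
\begin{align}
&\int_{D_r(y)}\rho\,dx\le\pi r+\frac{\HH(\rho)}{\log(1/r)},&&0<r<1,\label{small}\\
&\iint_{|x-y|<r}\log\frac1{|x-y|}\,\rho(x)\rho(y)\,dx\,dy\le2\pi rM+\HH(\rho)\sup_y\int_{D_r(y)}\rho\,dx,&&0<r\le1.\label{near}
\end{align}
For the first, split the integral at $\rho=1/r$. For the second, apply $z\rho(y)\le e^z+\rho(y)\log_+\rho(y)$ with $z=\log(1/|x-y|)$. By these estimates, the part of $\WW$ coming from $|x-y|<1$ is continuous under weak $L^1$ convergence with bounded $\HH$.

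The argument has five steps, of which the first four prove Proposition \ref{prop}.

\medskip
{\bf Step 1.} Reduction to a Morse potential.

By dominated convergence, it suffices to prove \eqref{HLS} for compactly supported $\rho\not\equiv0$. Let $\rho_\varepsilon$ be a mollification of $\rho$ at scale $\varepsilon$, and let $0<q<1$. Then $\HH(q\rho_\varepsilon)\le\HH(\rho)$ by Jensen's inequality, and $\WW(\rho_\varepsilon)\to\WW(\rho)$. Let $\eta(\varepsilon)$ be the modulus of continuity of $A$ on a compact neighborhood of the support of $\rho$. For small $\varepsilon$ and all $I$,
\[
\int_{\{A\in I\}}q\rho_\varepsilon\,dx\le q\,h\big(|I|+2\eta(\varepsilon)\big)\le q\big(h(|I|)+4\eta(\varepsilon)\big)<h(|I|).
\]
We may thus assume that $\rho\in C_c^\infty(\R^2)$ and that \eqref{constraint} is strict. The general case follows by letting $\varepsilon\to0$ and then $q\to1$.

Let $c$ be the potential of $\rho$. The set $\{c>0\}$ is bounded; denote its area by $\pi r^2$. If $r>0$, then
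\[
0<\int_{\{c>0\}}c\,dx\le\frac{\|\rho\|_{L^1}}{2\pi}\int_{D_r}\log\frac1{|x|}\,dx=\frac{\|\rho\|_{L^1}r^2}2\Big(\frac12-\log r\Big).
\]
Hence $r\le\sqrt e$. In the same way, $\int_{\{c>0\}}|\nabla c|\,dx\le Mr$.

Take $R\ge1$ such that $D_R$ contains $\{c\ge0\}$ and the support of $\rho$. By Sard's theorem, there is $\xi\in\R^2$ with $|\xi|\le1/R$ such that $c+\xi\cdot x$ is a Morse function. Choose a regular value $t_0\in(1,2)$ of this function, and put
\[
v=c+\xi\cdot x-t_0,\qquad\Omega=\{x\in D_R:v(x)>0\}.
\]
Then $-\Delta v=\rho$, and $v<c\le v+3$ on $\overline{D_R}$. So $\Omega$ is a smooth open set with closure in $D_R$, and $v=0$ on $\partial\Omega$. Moreover,
\begin{equation}\label{Omega}
|\Omega|\le\pi e,\qquad\int_\Omega|\nabla v|\,dx\le C(M),\qquad
\WW(\rho)=\frac12\int\rho c\,dx\le\frac{3M}2+\frac12\int_\Omega|\nabla v|^2dx.
\end{equation}

The function $v$ has finitely many critical values on $\overline\Omega$, and each of its level sets has zero area. For a regular value $t\ge0$, let $\mathcal C_t$ be the set of components of $\{x\in\Omega:v(x)>t\}$. For $E\in\mathcal C_t$, define
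\[
m_E=\int_E\rho\,dx=\int_{\partial E}|\nabla v|\,d\ell>0,\qquad a_E=|E|,\qquad I_E=A(\overline E),\qquad s_E=|I_E|.
\]
The set $I_E$ is a compact interval, and $m_E<h(s_E)$ by the strict form of \eqref{constraint}.

Almost every $x\in\Omega$ lies on the boundary of exactly one $E=E(x)\in\mathcal C_{v(x)}$. We write $m(x)$, $a(x)$, $I(x)$ and $s(x)$ for the corresponding quantities. The coarea formula takes the form
\begin{equation}\label{coarea}
\int_\Omega f\,|\nabla v|\,dx=\int_0^\infty\sum_{E\in\mathcal C_t}\int_{\partial E}f\,d\ell\,dt.
\end{equation}

\medskip
{\bf Step 2.} An entropy estimate for the mean densities.

\begin{lem}\label{entropy}
We have
\[
\int_\Omega\Big(\rho\log\frac ma+\rho-\frac ma\Big)dx\ge-\pi.
\]
\end{lem}

\begin{proof}
Let $\psi(z)=z\log z$ and $g(t)=\sum_{E\in\mathcal C_t}a_E\,\psi(m_E/a_E)$. Between consecutive critical values the components depend smoothly on $t$, and
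\[
\frac{dm_E}{dt}=-\int_{\partial E}\frac{\rho\,d\ell}{|\nabla v|},\qquad\frac{da_E}{dt}=-\int_{\partial E}\frac{d\ell}{|\nabla v|}.
\]
Consequently,
\[
g'(t)=-\sum_{E\in\mathcal C_t}\int_{\partial E}\Big(\rho\log\frac ma+\rho-\frac ma\Big)\frac{d\ell}{|\nabla v|}.
\]

Let $t<t'$ be regular values. Each member of $\mathcal C_t$ is the union of some members of $\mathcal C_{t'}$ and a subset of $\{t<v\le t'\}$. Convexity of $\psi$ gives
\[
g(t)\le g(t')+\big|\{t<v\le t'\}\cap\Omega\big|\max_{[0,\,\sup\rho]}\psi.
\]
Thus $g$ has bounded variation, and its jumps at critical values are upward. Since $g=0$ above $\max v$, we obtain $-\int_0^\infty g'\,dt\ge g(0)\ge-|\Omega|/e\ge-\pi$. Now apply \eqref{coarea}.
\end{proof}

\medskip
{\bf Step 3.} The balance on one level curve.

At points where $m>8\pi$, put
\[
\delta=s-\varphi(m)>0,\qquad d(x)=\dist\big(A(x),\partial I(x)\big),\qquad\chi=1-\Big(1+\frac{2d}\delta\Big)^{-2}.
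\]
Here $\delta$ measures the slack in the constraint, and $d$ measures how far the field line through $x$ is from the outermost ones. On all of $\Omega$, define
\[
k=\min\Big\{\frac m{8\pi},\frac{8\pi}m\Big\},\qquad
\beta=\begin{cases}0,&m\le8\pi,\\ \chi\sqrt{1-k},&m>8\pi,\end{cases}\qquad
\omega=1-\frac k{1-\beta^2}.
\]
Then $0\le\beta<1$ and $0\le\omega<1$. If $m\le8\pi$, then $\omega=1-k$. If $m>8\pi$, then
\begin{equation}\label{omega}
\omega=\frac{(1-k)(1-\chi^2)}{1-\beta^2}\ge(1-k)\Big(1+\frac{2d}\delta\Big)^{-2}.
\end{equation}

\begin{lem}\label{curve}
Let $Q=\sqrt{2km/a}+\beta|\nabla A|-|\nabla v|$. For almost every $t>0$ and every $E\in\mathcal C_t$, we have $\int_{\partial E}Q\,d\ell\ge0$.
\end{lem}

\begin{proof}
By the isoperimetric inequality,
\[
\int_{\partial E}\sqrt{2km/a}\,d\ell\ge\sqrt{8\pi km}=\min\{m,8\pi\}.
\]
Since $\int_{\partial E}|\nabla v|\,d\ell=m$, this settles the case $m\le8\pi$.

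Suppose that $m>8\pi$, and let $\gamma$ be the outer boundary curve of $E$. Monotonicity of $A$ gives $A(\gamma)=I_E$. For almost every $t$, the restriction of $A$ to $\gamma$ is absolutely continuous, with derivative bounded by $|\nabla A|$. Along $\gamma$, the function $A$ runs from one end of $I_E$ to the other and back. On this curve $\chi$ is a function of the value of $A$ alone. Hence
\[
\int_\gamma\chi|\nabla A|\,d\ell\ge2\int_{I_E}\chi\ge2\Big(s-2\int_0^\infty\frac{dz}{(1+2z/\delta)^2}\Big)=2(s-\delta)=2\varphi(m).
\]
It follows that $\int_{\partial E}\beta|\nabla A|\,d\ell\ge2\varphi(m)\sqrt{1-8\pi/m}=m-8\pi$, which completes the proof.
\end{proof}

\medskip
{\bf Step 4.} Estimate of the weight $\omega$.

The constant in the next lemma does not depend on the size of the slack $\delta$. This is what allows equality in \eqref{constraint}.

\begin{lem}\label{weight}
We have $\int_\Omega\rho\log(1/\omega)\,dx\le C(M)$.
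\end{lem}

\begin{proof}
On $\{m\le4\pi\}$ we have $\omega\ge1/2$. Consider the family of all components $E$, at all regular levels, with $m_E>4\pi$. Any two of them are nested or disjoint. Choose pairwise disjoint members $E_1,\dots,E_N$ with $N$ as large as possible; then $N\le M/4\pi$. By maximality, every member meets some $E_j$, and no $E_j$ contains two disjoint members. So the members meeting a given $E_j$ are totally ordered by inclusion.

Let $\Gamma$ be the set of points $x$ for which $E(x)$ belongs to one such chain. It suffices to estimate the integral over $\Gamma$. If $x,y\in\Gamma$ and $v(y)>v(x)$, then $\overline{E(y)}\subset E(x)$. If $v(y)=v(x)$, then $E(y)=E(x)$.

We first show that
\begin{equation}\label{push}
\int_{\{x\in\Gamma:\ m_1<m(x)\le m_2\}}\rho\,dx\le m_2-m_1\qquad(m_1\le m_2).
\end{equation}
Take $x,y$ in the set of integration with $v(x)<v(y)$. The points of $\Gamma$ where $v$ lies strictly between these values belong to $E(x)\setminus E(y)$, whose mass is $m(x)-m(y)\le m_2-m_1$. Letting $v(x)$ and $v(y)$ approach the infimum and the supremum of $v$ on the set proves \eqref{push}.

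Thus the image of $\rho\mathbf 1_\Gamma\,dx$ under $m$ is dominated by Lebesgue measure, and
\begin{equation}\label{first}
\int_\Gamma\rho\log\frac1{1-k}\,dx\le\int_0^M\log\frac{\max\{m,8\pi\}}{|m-8\pi|}\,dm\le C(M).
\end{equation}

Next we prove that
\begin{equation}\label{second}
\int_{\Gamma\cap\{m>8\pi\}}\rho\log_+\frac d\delta\,dx\le M.
\end{equation}
For $\sigma>0$, let
\[
S_\sigma=\big\{x\in\Gamma:\ m(x)>8\pi,\ \ s(x)-d(x)<\sigma<\varphi(m(x))\big\}.
\]
Fix $x\in S_\sigma$, and divide the points $y\in S_\sigma$ into two groups.
\begin{itemize}
\item If $v(y)\ge v(x)$, then $h(\sigma)<m(y)\le m(x)$. By \eqref{push}, these points have mass at most $m(x)-h(\sigma)$.
\item If $v(y)<v(x)$, then $y\notin E(x)$ and $I(x)\subset I(y)$. Since $s(x)>\sigma$, we have $s(y)-s(x)<d(y)$. Each endpoint of $I(x)$ is within $s(y)-s(x)$ of the corresponding endpoint of $I(y)$, so $A(y)\in I(x)$. The set $\{A\in I(x)\}$ contains $E(x)$ and has mass at most $h(s(x))$. These points therefore have mass at most $h(s(x))-m(x)$.
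\end{itemize}
Adding the two bounds gives
\[
\int_{S_\sigma}\rho\,dy\le h(s(x))-h(\sigma)\le2\big(s(x)-\sigma\big)\qquad\text{for every }x\in S_\sigma.
\]
Hence
\[
\int_{S_\sigma}\frac{\rho(x)}{s(x)-\sigma}\,dx\le2.
\]
The set $S_\sigma$ is empty for $\sigma\ge M/2$. A point of $\Gamma\cap\{m>8\pi\}$ belongs to $S_\sigma$ exactly when $s-d<\sigma<s-\delta$, and $s-d\ge s/2>0$. Integrating over $0<\sigma<M/2$ and using Fubini's theorem yields \eqref{second}.

Since $\log(1+2d/\delta)\le\log3+\log_+(d/\delta)$, the lemma follows from \eqref{omega}, \eqref{first} and \eqref{second}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Three cases of Young's inequality give, almost everywhere in $\Omega$,
\begin{align*}
\rho\log\rho&\ge\rho\log\frac{\omega m}a+\rho-\frac{\omega m}a,\\
\frac12|\nabla A-be_1|^2&\ge\beta|\nabla v||\nabla A|-b|\nabla v|-\frac12\beta^2|\nabla v|^2,\\
(1-\omega)\frac ma+\frac12(1-\beta^2)|\nabla v|^2&\ge\sqrt{2km/a}\,|\nabla v|.
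\end{align*}
The last one uses $(1-\omega)(1-\beta^2)=k$. Combining them, we find
\[
\rho\log\rho+\frac12|\nabla A-be_1|^2-\frac12|\nabla v|^2
\ge\Big(\rho\log\frac ma+\rho-\frac ma\Big)+\rho\log\omega+Q|\nabla v|-b|\nabla v|.
\]
Integrate over $\Omega$. The first term on the right is controlled by Lemma \ref{entropy}, and the second by Lemma \ref{weight}. The third has nonnegative integral, by Lemma \ref{curve} and \eqref{coarea}. The fourth is controlled by \eqref{Omega}. Therefore
\[
\frac12\int_\Omega|\nabla v|^2dx\le\HH(\rho)+\MM(A)+C(M,b).
\]
The last inequality in \eqref{Omega} now gives \eqref{HLS}.
\end{proof}

Since $\int U(\rho)\,dx\ge\HH(\rho)-M$, part (1) of Theorem \ref{thm} is proved.

\medskip
{\bf Step 5.} Uniform estimates and ground states.

Assume that $\Lambda=\Lambda(\nu)<1$. For $(\rho,A)\in\XX_\nu$, Proposition \ref{prop} applies to $(\rho/\Lambda,A)$. It gives $\WW(\rho)\le\Lambda\HH(\rho)+\Lambda^2\MM(A)+C$, and so
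\begin{equation}\label{coercive}
\F(\rho,A)\ge(1-\Lambda)\big(\HH(\rho)+\MM(A)\big)-C.
\end{equation}
Together with \eqref{energy} and \eqref{small}, this proves \eqref{apriori}.

Ground states are obtained by the direct method; compare \cite{Re} for gaseous stars.

\begin{lem}
If $\Lambda(\nu)<1$, then $\F$ has a minimizer in $\XX_\nu$. Every minimizer satisfies, for all $\zeta\in C_c^\infty(\R^2;\R^2)$,
\begin{multline}\label{weak}
\int_{\R^2}\Big[\Big(\frac12|\nabla A|^2-p(\rho)\Big)\dv\zeta-(\nabla A\otimes\nabla A):\nabla\zeta\Big]dx\\
+\frac1{4\pi}\iint\frac{(\zeta(x)-\zeta(y))\cdot(x-y)}{|x-y|^2}\,\rho(x)\rho(y)\,dx\,dy=0.
\end{multline}
\end{lem}

This is the weak form of $\nabla p(\rho)=\rho\nabla c-\Delta A\,\nabla A$, with the gravitational term symmetrized.

\begin{proof}
Let $(\rho_n,A_n)$ be a minimizing sequence. By \eqref{coercive}, $\HH(\rho_n)+\MM(A_n)\le C$. Since $-\WW\le\F$, estimate \eqref{near} with $r=1$ gives
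\[
\iint\log_+|x-y|\,\rho_n(x)\rho_n(y)\,dx\,dy\le C.
\]
Translations preserve $\XX_\nu$ and $\F$, so we may assume that $\int\rho_n\log_+|x|\,dx\le C$. The sequence $\rho_n$ is then tight and uniformly integrable. A subsequence converges weakly in $L^1$ to some $\rho$.

By monotonicity, the variation of $A_n$ along the circle $\partial D_{r'}(y)$ is at least $2\osc_{D_r(y)}A_n$ whenever $r'\ge r$. The Cauchy--Schwarz inequality and integration in $r'$ give the Courant--Lebesgue estimate
\[
\big(\osc_{D_r(y)}A_n\big)^2\log\frac Rr\le\frac\pi2\int_{D_R(y)}|\nabla A_n|^2dx,\qquad r<R.
\]
Some fixed disc carries at least half of the mass of every $\rho_n$. It therefore contains a point at which $A_n$ lies in the compact support of $\nu$. Thus $A_n$ is locally bounded and equicontinuous. Along a subsequence, $A_n\to A$ locally uniformly and $\nabla A_n-be_1\rightharpoonup\nabla A-be_1$ in $L^2$.

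The limit $A$ is monotone. For every bounded continuous $f$,
\[
\int f(A)\rho\,dx=\lim_{n\to\infty}\int f(A_n)\rho_n\,dx=\int f\,d\nu.
\]
The functionals $\HH$ and $\int\rho\log_+|x|\,dx$ are weakly lower semicontinuous, so $(\rho,A)\in\XX_\nu$. The terms $\int U(\rho)\,dx$, $\MM(A)$ and $\iint\log_+|x-y|\,\rho(x)\rho(y)\,dx\,dy$ are lower semicontinuous as well. The remaining part of $\WW$ converges, by \eqref{small} and \eqref{near}. Hence $(\rho,A)$ is a minimizer.

Finally, deform a minimizer by $X=\mathrm{id}+\varepsilon\zeta$, and let $J=\det\nabla X$. The internal energy becomes $\int U(\rho/J)J\,dx$, and $\rho U'-U=p$. The cross term $-b\,\partial_1A$ in $\MM$ contributes no change, because $A\circ X^{-1}-A$ has compact support. Differentiating $\F$ at $\varepsilon=0$ gives \eqref{weak}.
\end{proof}

This completes part (2) of Theorem \ref{thm}.

\section{Collapse of a supercritical flux tube}

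Assume that $\Lambda(\nu)>1$. Then some interval $I$, of length $\Phi$, satisfies $\nu(I)>h(\Phi)$. We have $\Phi>0$, since $\nu$ has no atoms. After shifting the origin and subtracting a constant from $A_0$, we may take $I=[-\Phi/2,\Phi/2]$. We first arrange this tube so that its field lines cross the unit circle almost uniformly, and then contract the unit disc. In this section, a \emph{deformation} is a smooth diffeomorphism equal to the identity outside a compact set.

\subsection{Preparation of the flux tube}

\begin{lem}\label{prepare}
Some deformation carries $(\rho_0,A_0)$ to a state $(\rho_1,A_1)$ for which the quantities
\[
m=\int_{D_1}\rho_1\,dx,\qquad K=\int_0^{2\pi}\big|\partial_\theta A_1(\cos\theta,\sin\theta)\big|^2d\theta
\]
satisfy
\[
\kappa:=\frac{m^2}{4\pi}-2m-\frac K2>0.
\]
\end{lem}

\begin{proof}
Put $\ell_1=\Phi/(2b)$. As $\ell_2\to\infty$, the mass $m$ of $\rho_0$ in the ellipse $(x_1/\ell_1)^2+(x_2/\ell_2)^2<1$ tends to $\nu(I)$. Fix $\ell_2$ such that $m>h(\Phi)$, that is,
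\begin{equation}\label{super}
\frac{m^2}{4\pi}-2m-\frac{\Phi^2}\pi>0.
\end{equation}
Let $Y_1$ be a deformation equal to $(\ell_1x_1,\ell_2x_2)$ on $\overline{D_1}$. One is obtained as the time-one flow of the vector field $(x_1\log\ell_1,x_2\log\ell_2)$, cut off far from the origin.

For $\eta>0$, let
\[
w(\sigma)=(\sin^2\sigma+\eta^2)^{1/2},\qquad Z=\int_0^{2\pi}w\,d\sigma,\qquad\theta(\sigma)=\frac{2\pi}Z\int_0^\sigma w.
\]
The inverse function $\sigma(\theta)$ defines a diffeomorphism of the circle. Choose a cutoff $\zeta\in C_c^\infty((0,\infty);[0,1])$ with $\zeta(1)=1$. In polar coordinates, set
\[
Y_2(r,\theta)=\big(r,\ (1-\zeta(r))\theta+\zeta(r)\sigma(\theta)\big).
\]
This is a deformation that preserves $D_1$.

Deform $(\rho_0,A_0)$ by $(Y_1\circ Y_2)^{-1}$. The resulting density has mass $m$ in $D_1$, and $A_1=\frac\Phi2\cos\sigma(\theta)$ on the unit circle. Hence
\[
K=\frac{\Phi^2}4\,\frac Z{2\pi}\int_0^{2\pi}\frac{\sin^2\sigma}{w(\sigma)}\,d\sigma\le\frac{\Phi^2Z^2}{8\pi}.
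\]
As $\eta\to0$, we have $Z\to4$, so the right side tends to $2\Phi^2/\pi$. By \eqref{super}, $\kappa>0$ for small $\eta$.
\end{proof}

\subsection{Energy of the contracted states}

For $L\ge1$, choose a smooth function $f$ with $0<f'\le1$ and
\[
f(\tau)=\tau+L\quad(\tau\le-L),\qquad f(\tau)=\tau\quad(\tau\ge1/L).
\]
In polar coordinates let $Y_L(e^\tau,\theta)=(e^{f(\tau)},\theta)$. This deformation is the dilation by $e^L$ on $D_{e^{-L}}$, and it is the identity outside $D_{e^{1/L}}$. Put
\[
\rho^L=(\rho_1\circ Y_L)\det\nabla Y_L,\qquad A^L=A_1\circ Y_L.
\]

\begin{lem}\label{contract}
With $C$ independent of $L$,
\[
\HH(\rho^L)\le2mL+C,\qquad\MM(A^L)\le\frac K2L+C,\qquad\WW(\rho^L)\ge\frac{m^2}{4\pi}L-C.
\]
\end{lem}

\begin{proof}
We have $\det\nabla Y_L=f'e^{2(f-\tau)}\le e^{2L}$. In $D_{e^{1/L}}$, therefore, $\rho^L\le Ce^{2L}$, and the mass of $\rho^L$ in this disc is at most $m+C/L$. Outside it, $\rho^L=\rho_1$ is bounded. This proves the first estimate.

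Fix $R>e$ such that $D_R$ contains the supports of $\rho_1$ and $A_1-bx_1$. Since $\int_{D_R}\partial_1A^L\,dx=b|D_R|$, we have $2\MM(A^L)\le\int_{D_R}|\nabla A^L|^2dx$. The integral over $D_{e^{-L}}$ is constant by scale invariance, and the integral outside $D_{e^{1/L}}$ is bounded. On the annulus between them, $0\le f\le1/L$. In the coordinates $(\tau,\theta)$, the integral over this annulus is
\[
\int_{-L}^{1/L}\!\!\int_0^{2\pi}\Big(f'(\tau)^2|\partial_\tau A_1|^2+|\partial_\theta A_1|^2\Big)(f(\tau),\theta)\,d\theta\,d\tau
\le\frac CL+\Big(L+\frac1L\Big)\Big(K+\frac CL\Big).
\]
This proves the second estimate.

Finally, $\rho^L$ is supported in $D_R$ and has mass $m$ in $D_{e^{-L}}$. Thus
\[
4\pi\WW(\rho^L)\ge m^2(L-\log2)-M^2\log(2R).\qedhere
\]
\end{proof}

\subsection{Proof of part (3) of Theorem \ref{thm}}

The state $(\rho^L,A^L)$ is the image of $(\rho_0,A_0)$ under $X_L=(Y_1\circ Y_2\circ Y_L)^{-1}$, which is the identity outside a fixed disc. It has mass $m>h(\Phi)>8\pi$ in $D_{e^{-L}}$. Since $\int U(\rho)\,dx\le\HH(\rho)$, Lemmas \ref{prepare} and \ref{contract} give
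\[
\F(\rho^L,A^L)\le\Big(2m+\frac K2-\frac{m^2}{4\pi}\Big)L+C=C-\kappa L.
\]
The theorem is proved. \qed

\section*{Appendix}

We carry out the calculation for Example \ref{exam}. The normalized loading of a uniform disc with flux $\Phi$ has density proportional to $(1-4z^2/\Phi^2)_+^{1/2}$. Among intervals of length $s\Phi$, $0<s\le1$, the centered one has the largest measure, namely
\[
\mu(s)=\frac4\pi\int_0^s\sqrt{1-z^2}\,dz=\frac2\pi\Big(\arcsin s+s\sqrt{1-s^2}\Big).
\]
Intervals longer than $\Phi$ do not affect \eqref{Mc}. Hence $M_c=\min_{0<s\le1}h(s\Phi)/\mu(s)$, which is \eqref{cyl}.

Since $\mu(s)\le\frac4\pi(s-s^3/6)$ and $h(z)\ge2z+4\pi$,
\[
\frac{h(s\Phi)}{\mu(s)}\ge\frac\pi{4s}(2s\Phi+4\pi)\Big(1+\frac{s^2}6\Big)\ge\frac\pi2\Phi+\frac{\pi^2}s+\frac{\pi\Phi s^2}{12}.
\]
The right side is smallest at $s_*=(6\pi/\Phi)^{1/3}$, where it equals the first two terms of \eqref{asym}. For the upper bound, take $s=s_*$ and use
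\[
\mu(s)=\frac4\pi\Big(s-\frac{s^3}6+O(s^5)\Big),\qquad h(z)=2z+4\pi+O(1/z).
\]
The errors are of order $\Phi s_*^4$, $s_*$ and $1/(\Phi s_*^2)$, each of which is $O(\Phi^{-1/3})$. This proves \eqref{asym}.

The unit of line mass in \cite{To,KT} is the same as ours, and their normalized half-flux $\Phi_{\rm cl}'$ satisfies $\Phi=2\sqrt2\,\Phi_{\rm cl}'$. The table compares \eqref{cyl} with line masses from \cite[Table 2]{KT}, computed for polytropic exponent $0.99$ and central density $10^3$.
\[
\begin{array}{c|ccccc}
\Phi_{\rm cl}'&3.16&6.32&8.94&15.8&22.4\\ \hline
M_c\text{ from \eqref{cyl}}&34.2&48.8&61.3&94.1&125.1\\
\text{numerical}&32.52&47.02&58.74&91.37&120.5
\end{array}
\]
For an exactly isothermal gas with $\Phi_{\rm cl}'=6.32$, the same paper reports $44.08$ at central density $10^2$ and $48.07$ at central density $10^3$, against our value $48.8$. No parameter has been fitted, and the comparison plays no role in the proofs.

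\end{document}
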